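\documentclass[preprintnumbers,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Critical fields and the return of circular orbits in magnetized Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify analytically the equatorial circular geodesics of the magnetized Kerr black hole (MKBH), for every spin $a_*=a/M$ and every magnetic field $B$. Numerical studies have concluded that these orbits cease to exist above a critical field $B_{\rm cr}(a_*)$. We prove that this holds if and only if $a_*\le a_c=\frac59[(8\sqrt{85}-65)/3]^{1/2}\approx0.9491$. For faster rotation there is a second critical field $B_{\rm re}(a_*)$, above which timelike and null circular orbits return, and some of them are stable both radially and vertically. Both critical fields are unique extrema of one explicit function and are monotonic in the spin. They obey the sharp bounds $MB_{\rm cr}\le1/\sqrt3$ and $MB_{\rm re}\ge\sqrt3$. For $a_*<1$, each band of timelike orbits lies between exactly two photon orbits and contains exactly one orbit of marginal radial stability. From closed expressions for the fundamental frequencies, we prove that the outer photon orbit is the outer edge of stable motion for $B<B_{\rm cr}$, and that this fails for the returning orbits in sufficiently strong fields. Off the equatorial plane, timelike circular geodesics exist for all nonzero $a_*$ and $B$.
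\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Polarimetric observations of M87* and of the Galactic center show that black holes (BHs) are surrounded by ordered magnetic fields~\cite{EHT,Eatough}. The energy of such a field curves spacetime, so it affects even photons and neutral particles. The standard exact model of this effect is the Ernst--Wild solution~\cite{Ernst,ErnstWild}, also called the Kerr--Melvin or magnetized Kerr black hole (MKBH).

Without rotation, its circular orbits are well understood. There are two circular photon orbits (CPOs), with timelike orbits between them, and they merge and disappear at $BM\approx0.189$~\cite{Galtsov,Stuchlik,Lima}. The rotating case has been studied numerically or in expansions in $B$. Wang, Chen and Jing~\cite{Wang} traced the critical fields at which the prograde and retrograde CPOs disappear, and Taylor and Ritz~\cite{Taylor} extended this to charged seed metrics. Hou \textit{et al.}~\cite{Hou} found that the innermost stable circular orbit (ISCO) is accompanied by an outermost one (OSCO). The work closest to ours is that of Iyer and Chakraborty~\cite{IC}. They tabulated a critical field $B_{\rm cr}(a_*)$ and concluded that no circular geodesic exists above it. They also obtained the fundamental frequencies and proposed to identify the OSCO with the outer CPO.

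These studies do not prove how many photon orbits or marginally stable orbits there are. Nor can a numerical survey exclude circular orbits at arbitrarily large $B$.

In this article we settle both questions on the whole parameter space. The starting point is that the condition for an equatorial circular orbit at a given radius is linear in $B^2$. This leads to a proof of the picture of Refs.~\cite{Wang,Hou,IC} for $BM\le\sqrt3$. It also shows that the picture is incomplete in stronger fields. Above a critical spin, which we find in closed form, a second family of circular orbits appears near the horizon. We call these orbits \textit{re-entrant}.

Section~\ref{sec:metric} recalls the metric, and Sec.~\ref{sec:pot} solves the circularity condition. The critical spin and the critical fields are derived in Sec.~\ref{sec:CPO}. Section~\ref{sec:ISCO} proves the uniqueness of the ISCO. Section~\ref{sec:freq} treats the fundamental frequencies, the OSCO and some limiting cases, and Sec.~\ref{sec:dis} summarizes the results. The longer derivations are in the appendices.

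We use the signature $(-,+,+,+)$ and set $G=c=M=1$, restoring $M$ in the main results. A prime denotes $\partial_r$.

\section{\label{sec:metric}The magnetized Kerr spacetime}

With $b=B^2/4>0$, the metric used in Ref.~\cite{IC} can be written as
\begin{equation}
ds^2=-N^2dt^2+R^2(d\varphi-\varpi\,dt)^2+\Sigma|\Lambda|^2\left(\frac{dr^2}{\Delta}+d\theta^2\right),\qquad
R^2=\frac{X}{|\Lambda|^2},\qquad NR=\sqrt\Delta\,\sin\theta .
\label{metric}
\end{equation}
Here $\Delta=r^2-2r+a^2$, $\Sigma=r^2+a^2\cos^2\theta$, $A=(r^2+a^2)^2-\Delta a^2\sin^2\theta$, and
\begin{gather}
\Lambda=1+b(X-iY),\qquad X=\frac{A\sin^2\theta}{\Sigma},\qquad
Y=2a\cos\theta\left(3-\cos^2\theta+\frac{a^2\sin^4\theta}{\Sigma}\right),\label{XY}\\
\varpi=\frac{2ar}{A}+b^2\omega,\qquad \omega=12a-\frac{16a^3+a\Delta\mathcal B}{r^2+a^2},\label{varpi}
\end{gather}
where
\begin{align}
\mathcal B={}&-8r\cos^2\theta\,(3-\cos^2\theta)-6r\sin^4\theta+\frac{2a^2\sin^6\theta}{A}\left[2a^2+r(r^2+a^2)\right]\nonumber\\
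&+\frac{4a^2\cos^2\theta}{A}\left[(r^2+a^2)(3-\cos^2\theta)^2-4a^2\sin^2\theta\right].
\end{align}
The axis is regular when $\phi=\varphi/|\Lambda_0|^2$ has period $2\pi$, where $|\Lambda_0|^2=1+16a^2b^2$~\cite{Hiscock}. The constants $M$ and $a$ are the parameters of the Kerr seed. We work strictly outside the horizon, $r>r_+=1+\sqrt{1-a^2}$.

The metric is invariant under $(a,\varphi)\to(-a,-\varphi)$. We therefore take the angular momentum of the particle to be nonnegative and let $a$ range over $[-1,1]$. Prograde orbits have $a=a_*$ and retrograde orbits have $a=-a_*$.

Unless stated otherwise, all functions are evaluated at $\theta=\pi/2$. There $\Lambda=1+bX$, and
\begin{equation}
X=r^2+a^2+\frac{2a^2}{r},\qquad \varpi=\frac{2a}{rX}+b^2\omega,\qquad \omega=2a\left(3r-\frac{a^2}{r}\right).
\label{equator}
\end{equation}
We define
\begin{equation}
\rho=\sqrt\Delta,\qquad W=2a\left(3+\frac{a^2}{r^2}\right),\qquad P=\frac{\rho X'}{X},\qquad Q=\frac WX,\qquad s=\frac{1-bX}{1+bX}.
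\end{equation}
Only $s\in(-1,1)$ depends on the magnetic field. Equation~\eqref{equator} gives $\varpi'=-W(1-b^2X^2)/X^2$, and so
\begin{equation}
\varpi'=-\frac{sQ}{R^2},\qquad \frac{R'}{R}=\frac{sP}{2\rho}.
\label{grad}
\end{equation}
The field thus multiplies $R^2\varpi'$ and $R'/R$ by the same factor $s$. We shall often use the elementary bounds
\begin{equation}
\rho\le r-1,\quad |\rho\pm a|\le r,\quad \rho'\ge1,\quad X>4,\quad 0<\frac{X'}{X}\le\frac2r,\quad 0<\frac{X''}{X}\le\frac2{r^2},\quad 0<P<2,\quad |Q|<2 .
\label{bounds}
\end{equation}
They follow from $r>r_+\ge1\ge|a|$ and $X(r_+)=4$.

\section{\label{sec:pot}Effective potential and circular orbits}

For a future-directed geodesic with rest mass $m_0\ge0$ and angular momentum $L=p_\varphi$, the mass-shell condition gives
\begin{equation}
E=L\varpi+N\sqrt{m_0^2+L^2/R^2+g^{rr}p_r^2+g^{\theta\theta}p_\theta^2}.
\label{ham}
\end{equation}
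This is the Hamiltonian for evolution in $t$. Since $\rho N'/N=\rho'-sP/2>0$, no equatorial circular orbit has $L=0$. We may therefore set $\mu=m_0/L$, and circular geodesics are the critical points of
\begin{equation}
V(r,\theta)=\varpi+N\sqrt{\mu^2+R^{-2}}=\varpi+\frac{N}{Rv},\qquad v=(1+\mu^2R^2)^{-1/2}.
\label{V}
\end{equation}
Here $v\in(0,1]$ is the speed measured by a zero-angular-momentum observer~\cite{BPT}. For photons $\mu=0$, and $V$ is proportional to the potential function $V_+$ of Refs.~\cite{Taylor,IC}. Derivatives of $V$ are always taken at fixed $\mu$.

On the equator $\partial_\theta V=0$ by symmetry, and Eq.~\eqref{grad} gives
\begin{equation}
V'=\frac{\rho'-sk}{R^2v},\qquad k=\frac{1+v^2}{2}P+vQ .
\label{Vp}
\end{equation}
At fixed $r$, the function $sk-\rho'$ is negative at $v=0$. At each of its zeros in $(0,1]$,
\begin{equation}
v\,s\,\partial_vk=\rho'-\frac{1-v^2}{2}sP>0 .
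\label{cross}
\end{equation}
It therefore has at most one zero in $(0,1]$, and it has one exactly when it is nonnegative at $v=1$. Hence a circular geodesic of radius $r$ exists if and only if
\begin{equation}
sK\ge\rho',\qquad K=P+Q .
\label{exist}
\end{equation}
The orbit is null when equality holds and timelike otherwise. Its speed is
\begin{equation}
v=\frac{2\rho'-sP}{sQ+\sqrt{s^2Q^2+sP(2\rho'-sP)}} .
\label{v}
\end{equation}

All our counting results rest on one property of the potential. For every $a\in[-1,1]$, $b>0$, $\mu\ge0$ and $r_0>r_+$,
\begin{equation}
V'(r_0)=V''(r_0)=0\quad\Longrightarrow\quad V'''(r_0)>0 .
\label{key}
\end{equation}
The proof is in Appendix~\ref{app:key}. It draws on Secs.~\ref{sec:explicit} and~\ref{sec:ac}, which do not use Eq.~\eqref{key}.

\section{\label{sec:CPO}Circular photon orbits and critical magnetic fields}

\subsection{\label{sec:explicit}Explicit form of the photon orbit condition}

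Let $z=\rho+a$, so that $-1<z\le r$, and define
\begin{equation}
T=r^2+az>0,\qquad C=z^2-r,\qquad D=2(r-1)+3\rho z+\frac{\rho(a-\rho)}{r}.
\label{TCD}
\end{equation}
With $\bar T=r^2+a^2-a\rho$, one has $r^2X=T\bar T$ and $r^2(W+\rho X')=2\bar T[r\rho+a(r+1)]$. It follows that
\begin{equation}
K=\frac{2[r\rho+a(r+1)]}{T},\qquad K-\rho'=\frac{rXC}{\rho T^2},\qquad K+\rho'=\frac{rD}{\rho T},
\label{K}
\end{equation}
and therefore
\begin{equation}
sK-\rho'=\frac{rX}{\Lambda\rho T^2}\,(C-bTD).
\label{linear}
\end{equation}
A CPO thus lies at radius $r$ precisely when
\begin{equation}
\frac{B^2}{4}=b_\gamma(r)\equiv\frac{C}{TD}=\frac1X\,\frac{K-\rho'}{K+\rho'} .
\label{bgamma}
\end{equation}

Since $|s|<1$, condition~\eqref{exist} requires $|K|>\rho'$. This leaves two possibilities.
\begin{itemize}
\item \textit{Ordinary orbits} have $s>0$ and lie in region I, where $K>\rho'$. There $C>0$ and $D>0$, and an orbit exists if and only if $b\le b_\gamma(r)$.
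\item \textit{Re-entrant orbits} have $s<0$ and lie in region II, where $K<-\rho'$. There $C<0$ and $D<0$, and an orbit exists if and only if $b\ge b_\gamma(r)$.
\end{itemize}
Neither region depends on $B$. We also have $|K|<2$, because
\begin{equation}
T(1\mp K/2)=(r\mp a)(r\mp\rho)+a^2\mp a\ge r-1+(1\mp a)^2>0 .
\end{equation}
Every circular orbit therefore has $|s|>1/2$. In particular, ordinary orbits satisfy
\begin{equation}
s>\tfrac12,\qquad \Lambda<\tfrac43,\qquad b<\tfrac1{12}.
\label{apriori}
\end{equation}

At any zero of $C$ we have $z=\sqrt r>1$, so $C'=2z\rho'-1>0$. Region I is thus a half-line $(r_{\rm ph},\infty)$. Its endpoint is the photon orbit of the Kerr seed, and $r_{\rm ph}>r_+$ unless $a=1$.

\subsection{\label{sec:ac}The critical spin}

Region II is the set where $D<0$. Write $rD=U+a\rho(3r+1)$, where $U=(3r-1)\Delta+2r(r-1)>0$. Then $D<0$ if and only if $a<0$ and $p(r)<0$, where
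\begin{equation}
p(r)\equiv\frac{U^2-a^2\Delta(3r+1)^2}{r}=r^3(3r-5)^2+a^2(9r^3-24r^2+21r+2)-12a^4 .
\label{p}
\end{equation}
The derivative factorizes:
\begin{equation}
p'=3(r-1)\left[5r^2(3r-5)+a^2(9r-7)\right].
\label{pp}
\end{equation}
The bracket is convex for $r\ge1$, negative at $r=1$ and positive at $r=5/3$. On $[1,\infty)$, therefore, $p$ decreases to a single minimum at some $r_*\in(1,5/3)$ and then increases. Moreover, $p\ge0$ on $[1,r_+]$, where $\Delta\le0$, and $p(5/3)=12a^2(1-a^2)\ge0$. Region II is thus either empty or a single interval contained in $(r_+,5/3)$.

At fixed $r$, the ratio $p/a^2$ decreases strictly with $a^2$, so region II grows with $|a|$. The cubic multiplying $a^2$ in Eq.~\eqref{p} is at least $8$ for $r\ge1$, so $p(r_*)>0$ when $a^2<2/3$. When $a^2=1$, we have $p(r_*)<p(1)=0$. There is consequently a unique threshold $a_c$, fixed by $p(r_*)=0$.

Equation~\eqref{pp} gives $a^2=5r_*^2(5-3r_*)/(9r_*-7)$. Substituting this in Eq.~\eqref{p},
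\begin{equation}
p(r_*)=\frac{2r_*^2(5-3r_*)(3r_*+1)^2}{(9r_*-7)^2}\,\left(9r_*^2+10r_*-35\right).
\end{equation}
The only root in $(1,5/3)$ is $r_*=(2\sqrt{85}-5)/9\approx1.4932$. We conclude that region II is nonempty if and only if $a<-a_c$, where
\begin{equation}
a_c=\frac59\sqrt{\frac{8\sqrt{85}-65}{3}}\approx0.94914 .
\label{ac}
\end{equation}

\subsection{\label{sec:fields}The two critical fields}

For $\mu=0$, Eqs.~\eqref{Vp} and~\eqref{linear} show that $V'$ is a positive multiple of $D\,(b-b_\gamma)$. Let $r_0$ be a critical point of $b_\gamma$ in region I or II, and choose $b=b_\gamma(r_0)$. Then $V'=V''=0$ at $r_0$, and Eq.~\eqref{key} gives $D\,b_\gamma''(r_0)<0$. Every critical point in region I is thus a nondegenerate maximum, and every critical point in region II is a nondegenerate minimum. Each region is an interval, so each contains at most one critical point.

For $a<1$, the function $b_\gamma$ tends to zero at both ends of region I. For $-1<a<-a_c$, both ends of region II lie outside the horizon, since $D(r_+)>0$. At these ends $D\to0$ while $C<0$, so $b_\gamma\to+\infty$. The two extrema therefore exist, and we define
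\begin{equation}
B_{\rm cr}(a)=2\sqrt{\max_{\rm I}b_\gamma},\qquad B_{\rm re}(a_*)=2\sqrt{\min_{\rm II}b_\gamma}\,\Big|_{a=-a_*}.
\label{Bdef}
\end{equation}

This proves the classification in Table~\ref{tab:class}. When the inequality on $B$ is strict, the family consists of exactly two CPOs $r_1<r_2$, together with one timelike orbit at each radius between them. The sign of $V''$ is that of $-Db_\gamma'$, so the inner CPO is radially unstable and the outer one is radially stable. At equality, only a single degenerate CPO remains.

\begin{table}[h]
\centering
\setlength{\tabcolsep}{8pt}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Family & Spin & Exists if and only if & Contained in\\
\hline
Ordinary, prograde & $0\le a_*<1$ & $B\le B_{\rm cr}(a_*)$ & $r>r_{\rm ph}(a_*)$\\
Ordinary, retrograde & $0\le a_*\le1$ & $B\le B_{\rm cr}(-a_*)$ & $r>r_{\rm ph}(-a_*)$\\
Re-entrant, retrograde & $a_c<a_*<1$ & $B\ge B_{\rm re}(a_*)$ & $r_+<r<5M/3$\\
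\hline
\end{tabular}
\caption{\label{tab:class}All equatorial circular geodesics of the MKBH for $B>0$, apart from the two extremal families in Eq.~\eqref{extremal}.}
\end{table}

In the two remaining extremal cases, Eq.~\eqref{bgamma} becomes
\begin{equation}
b_\gamma\big|_{a=1}=\frac{1}{3r^2+4r+3+2/r},\qquad
b_\gamma\big|_{a=-1}=\frac{4-r}{(5-3r)(r^2-r+2)} .
\label{extremal}
\end{equation}
The first function decreases from $1/12$ to $0$ on region I, which is $(1,\infty)$. The second starts from $3/4$ with positive slope on region II, which is $(1,5/3)$. As its critical points can only be minima, it increases monotonically to infinity. In both cases the band is $1<r\le r_2$, with a single CPO at $r_2$. It exists for $B<B_{\rm cr}(1)$ and $B>B_{\rm re}(1)$, respectively, where
\begin{equation}
B_{\rm cr}(1)=\frac{1}{\sqrt3\,M},\qquad B_{\rm re}(1)=\frac{\sqrt3}{M}.
\label{Bext}
\end{equation}

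As a subextremal example, take $a=-0.998$ and $r=1.2$. Then $C\approx-0.547$, $T\approx2.247$ and $D\approx-0.248$, so $b_\gamma\approx0.98$. A timelike circular geodesic therefore exists at this radius for $BM=2$, far above $B_{\rm cr}$.

\subsection{\label{sec:mono}Dependence on the spin}

At fixed $r$ we have $\rho\,\partial_a\rho=a$ and $\rho\,\partial_az=z$. Differentiating Eq.~\eqref{bgamma} gives
\begin{equation}
\rho\,\partial_a\ln b_\gamma=\frac{2z^2}{C}-\frac{z^2}{T}-\frac{3z^2+(\rho-a)^2/r}{D}.
\label{da}
\end{equation}
We show that this is positive in both regions.

In region I, $T-C=r^2+r-\rho z>0$, so $z^2/T<z^2/C$. The bounds~\eqref{bounds} also give
\begin{equation}
D-3C=4r-3az+\frac{a(\rho-a)}{r}\ge r-1,\qquad \frac{(\rho-a)^2}{r}\,C\le rC\le(r-1)z^2 .
\end{equation}
Hence the last fraction in Eq.~\eqref{da} is at most $z^2/C$, and $\partial_ab_\gamma>0$. A radius in region I stays in region I as $a$ increases. Indeed, $z$ increases, and the radius remains outside the horizon because $a<0$ and $z>0$ force $r>2$.

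In region II, $r<2$ gives $z<0$, so $|C|<r<T$. Also
\begin{equation}
D-C=(r+2)(r-1)+\rho z+\frac{\rho(a-\rho)}{r}\ge(r+2)(r-1)-2\rho>0,
\end{equation}
so $|D|<|C|$. The right side of Eq.~\eqref{da} then exceeds $z^2(3/|D|-2/|C|-1/T)>0$.

It follows that $B_{\rm cr}(a)$ increases strictly on $[-1,1]$, and that $B_{\rm re}(a_*)$ decreases strictly on $(a_c,1]$. Combining this with Eq.~\eqref{Bext}, the fields for which no MKBH of any spin has an equatorial circular geodesic are exactly
\begin{equation}
1/\sqrt3\le BM\le\sqrt3 .
\label{gap}
\end{equation}

\section{\label{sec:ISCO}Innermost stable circular orbits}

Along a band, Eq.~\eqref{v} determines the smooth function
\begin{equation}
m(r)\equiv\mu^2=\frac{v^{-2}-1}{R^2},
\end{equation}
which is the inverse square of the specific angular momentum. On a circular orbit, Eq.~\eqref{cross} gives
\begin{equation}
\Gamma\equiv\frac{\partial V'}{\partial(\mu^2)}=\frac{v^2}{2}\,s\,\partial_vk>0 .
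\end{equation}
Differentiating $V'=0$ along the band yields $V''=-\Gamma m'$. This is the familiar criterion that an orbit is radially stable where the angular momentum increases outward. At a zero of $m'$, a second differentiation yields $V'''=-\Gamma m''$. By Eq.~\eqref{key}, every critical point of $m$ is a nondegenerate maximum.

For each family in Table~\ref{tab:class}, $m$ is positive on $(r_1,r_2)$ and vanishes at both ends. It therefore has exactly one critical point, $r_{\rm ISCO}$. \textit{The orbits are radially unstable for $r_1<r<r_{\rm ISCO}$ and radially stable for $r_{\rm ISCO}<r<r_2$.} The three radii merge at the critical field, as seen numerically at $B_{\rm cr}$ in Ref.~\cite{IC}.

For the extremal families~\eqref{extremal}, $m$ extends smoothly to $r=1$. There $X'=s'=R'=0$, while $\rho'\equiv1$, $P=O((r-1)^2)$ and $|Q|=2-(r-1)+O((r-1)^2)$. The condition $sk=1$ then gives $v'(1)>0$ along the band, so $m'(1)<0$. A first zero of $m'$ would have $m''\ge0$, which is excluded. These two bands are thus radially stable all the way down to $r=M$.

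\section{\label{sec:freq}Fundamental frequencies and the outermost stable orbit}

\subsection{Closed expressions for the frequencies}

We expand the Hamiltonian~\eqref{ham} about a circular orbit. Radial and vertical oscillations decouple by reflection symmetry, and their squared frequencies are $\rho v\,\partial_i^2V/g_{ii}$ for $i=r,\theta$. Thus
\begin{equation}
\Omega_\phi=\frac{1}{|\Lambda_0|^2}\left(\varpi+\frac{v\rho\Lambda^2}{X}\right),\qquad
\Omega_r^2=\frac{\Delta}{r^2X}\,\Theta_r,\qquad \Omega_\theta^2=\frac{\Delta}{r^2X}\,\Theta_\theta ,
\label{freq}
\end{equation}
where $v$ is given by Eq.~\eqref{v} and $\Theta_r=\rho\,(\rho'-sk)'$ at fixed $\mu$. With $Z=r^2+a^2+4a^2/r+2a^4/r^3$, Appendix~\ref{app:freq} gives
\begin{align}
\Theta_\theta&=-1+\frac sX\left[(1+v^2)Z+v\rho W'\right]+\frac{(1-s)^2}{4}\,Q\left[(1+v^2)Q+2vP\right],\label{Tth}\\
\Theta_r+\Theta_\theta&=\frac{1-s^2}{8}\left[(1+v)^2(P+Q)^2+(1-v)^2(P-Q)^2\right]+\frac{s^2(1-v^2)}{2}\,(vP+Q)^2 .\label{sum}
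\end{align}
These expressions are exact. They also give the precession frequencies $\Omega_{\rm per}=\Omega_\phi-\Omega_r$ and $\Omega_{\rm nod}=\Omega_\phi-\Omega_\theta$ in the frame of Ref.~\cite{IC}.

Equation~\eqref{sum} is the MKBH form of a known relation between $\Omega_r^2+\Omega_\theta^2$ and the Ricci tensor~\cite{Vieira,Delgado}. Its right side is strictly positive, because $P+Q=K\neq0$ on every circular orbit.

\subsection{Vertical stability and the OSCO}

We define $r_{\rm OSCO}$ as the supremum of the radii of those timelike orbits in a band that are stable in both directions.

Consider first the ordinary orbits. Replacing the term $-1$ in Eq.~\eqref{Tth} by $-sk/\rho'$ gives
\begin{equation}
\Theta_\theta=\frac{s\left[(1+v^2)\alpha_1-2v\rho\alpha_2\right]}{(r-1)X}+\frac{(1-s)^2}{4}\,Q\left[(1+v^2)Q+2vP\right],
\label{Tth2}
\end{equation}
where $\alpha_1=(r-1)Z-\Delta X'/2$ and $2\alpha_2=W-(r-1)W'$. Direct multiplication shows that
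\begin{equation}
r^3(\alpha_1\pm\rho\alpha_2)=(r^2+a^2\pm a\rho)\,(r^3+a^2r-2a^2\pm2ar\rho).
\end{equation}
The first factor is positive. So is the second, since $r^3+a^2r-2a^2\ge r^3-1>2r(r-1)\ge2|a|r\rho$. Hence $\alpha_1>\rho|\alpha_2|$.

For $a\ge0$, the first term of Eq.~\eqref{Tth2} is then positive and the second is nonnegative. For $a<0$, the only negative contribution is $(1-s)^2vPQ/2$, whose magnitude is at most $(1-s)^2v\rho|Q|/r$. Since $-2\alpha_2\ge|W|$, the term containing $\alpha_2$ is at least $sv\rho|Q|/r$. This is larger, because $s>1/2$.

\textit{Every ordinary circular orbit is therefore vertically stable, and $r_{\rm OSCO}=r_2$.} This proves the identification proposed in Ref.~\cite{IC}, for both senses of rotation.

Consider next the re-entrant orbits. At the ISCO $\Theta_r=0$, so $\Theta_\theta>0$ by Eq.~\eqref{sum}. Orbits just outside the ISCO are thus stable in both directions. For $a=-1$ the same holds near the horizon, where Eq.~\eqref{Tth} gives $\Theta_\theta\to(1+v^2)(1+s^2)-1>0$. \textit{An annulus of stable timelike circular orbits exists for every $a_*>a_c$ and every $B>B_{\rm re}(a_*)$.}

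This annulus need not reach the outer CPO. At $r_2$ we have
\begin{equation}
\Theta_r=\rho\,(\rho'-sK)',\qquad \Theta_\theta=\tfrac12(1-s^2)K^2-\Theta_r .
\end{equation}
As $B\to\infty$, we have $s\to-1$ and $s'\to0$, and $r_2$ tends to the outer end of region II. That point is a simple zero of $p$, so $D'>0$ there. Equation~\eqref{K} then gives $\Theta_\theta\to-rD'/T<0$. For all sufficiently large $B$, the orbits near $r_2$ are vertically unstable, and $r_{\rm OSCO}<r_2$.

\subsection{Special cases}

\subsubsection{Magnetized Schwarzschild spacetime ($a=0$)}

Equation~\eqref{bgamma} reduces to the known relation $b_\gamma=(r-3)/[r^2(3r-5)]$. Its maximum lies at $r=(8+\sqrt{19})/3$ and gives $B_{\rm cr}\approx0.189\,M^{-1}$~\cite{Galtsov}. The circularity condition reads $s(1+v^2)=(r-1)/(r-2)$, so Eq.~\eqref{Tth} gives $\Omega_\theta^2=M/r^3$, in agreement with Ref.~\cite{IC}.

\subsubsection{Nearly extremal MKBH spacetime ($a_*\to1$)}

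Put $\eta=[2(1-a_*^2)]^{1/3}$ and $r=1+\eta\zeta$. Uniformly for $\zeta$ in compact subsets of $(0,\infty)$,
\begin{equation}
X=4+O(\eta^2),\qquad \frac{|K|}{\rho'}=2-\eta\left(\zeta+\frac{1}{2\zeta^2}\right)+O(\eta^2).
\end{equation}
The expression in parentheses has its minimum $3/2$ at $\zeta=1$. By Eq.~\eqref{bgamma}, $b_\gamma$ has an extremum nearby, and by Sec.~\ref{sec:fields} it is the only one in its region. Therefore
\begin{equation}
MB_{\rm cr}(a_*)=\frac{1}{\sqrt3}\left[1-\frac\eta2+O(\eta^2)\right],\qquad
MB_{\rm re}(a_*)=\sqrt3\left[1+\frac\eta2+O(\eta^2)\right].
\label{near}
\end{equation}
The exact extremal value $MB_{\rm cr}(1)=1/\sqrt3\approx0.577$ corrects the value $0.556$ tabulated in Ref.~\cite{IC}. The cube root may explain the difference, since Eq.~\eqref{near} gives $0.556$ at $a_*=0.9999$. Away from extremality the results are consistent. For instance, substituting $(a,r)=(0.5,3.2)$ and $(0.9,2)$ in Eq.~\eqref{bgamma} gives $BM\approx0.242$ and $0.359$, the critical values listed there.

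\section{\label{sec:dis}Summary and discussion}

We have determined all equatorial circular geodesics of the MKBH, with no expansion in the spin or the field. The results are as follows.

\begin{enumerate}
\item Equatorial circular geodesics are absent for all $B>B_{\rm cr}(a_*)$ if and only if $a_*\le a_c\approx0.9491$, with $a_c$ given by Eq.~\eqref{ac}. For $a_*>a_c$ they return at $B_{\rm re}(a_*)$ and persist in every stronger field.

\item Both critical fields are unique extrema of the explicit function~\eqref{bgamma}. They are monotonic in the spin, with extremal values $1/(\sqrt3M)$ and $\sqrt3/M$.

\item For $a_*<1$, each band is bounded by exactly two CPOs and contains exactly one orbit of marginal radial stability.

\item All ordinary orbits are vertically stable, so their OSCO is the outer CPO. Every re-entrant band contains stable orbits, but in sufficiently strong fields vertical instability places its OSCO inside the outer CPO.

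\item The restriction to the equator is essential. For every $a_*\ne0$ and $B\neq0$, including the range~\eqref{gap}, there are timelike circular geodesics off the equatorial plane (Appendix~\ref{app:off}).
\end{enumerate}

Equation~\eqref{grad} explains why the orbits return. Where $bX>1$, the circumference of an equatorial circle decreases outward, so the centrifugal term in Eq.~\eqref{Vp} acts inward. Without rotation, nothing can then balance gravity. The gradient of the frame dragging reverses at the same place, however, and pushes retrograde particles outward. For $a_*>a_c$ this force can outweigh the other two. The word ``retrograde'' refers here to the seed. The conserved angular momentum of the solution is $aM(1-a^2M^2B^4)$~\cite{GPP}, which is opposite in sign to $a$ throughout the re-entrant regime. The returning orbits have angular momentum of the same sign as this conserved quantity.

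The re-entrant regime requires $B\gtrsim4\times10^{19}(M_\odot/M)$~G, far above any field inferred near an astrophysical BH. Its significance is for the structure of the exact solution, and for arguments that assume the absence of photon orbits in strong fields, such as those concerning panoramic shadows~\cite{Lima,Wang}. The results on ordinary orbits do apply to weak fields. They justify the single stable interval assumed in disk and timing models~\cite{Hou,IC}.

We have not located the vertical stability boundary within the re-entrant band, classified all off-equatorial orbits, or treated charged seeds.

\appendix

\section{\label{app:key}Degenerate critical points of the potential}

We prove Eq.~\eqref{key}. Fix $a$, $b$ and $\mu$, and suppose that $V'=V''=0$ at $r_0>r_+$. There is then a circular orbit at $r_0$, either ordinary or re-entrant.

\subsection{Ordinary orbits}

Let $e=V(r_0)$. We first show that $ae>-1$. For $a\ge0$ this is clear, since $\varpi\ge0$. For $a<0$ we have $\varpi<0$ and $Q<0$. At $r_0$, therefore, $\rho'=sk<(1+v^2)\rho/r$, which gives $v^2>(r-a^2)/\Delta\ge1/(r-1)$. Using Eq.~\eqref{apriori},
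\begin{equation}
e<\frac{\Lambda^2\rho}{Xv}<\frac{16}{9}\,\frac{(r_0-1)^{3/2}}{r_0^2}<\frac89 ,
\end{equation}
as required.

Now consider the rational function of $r$
\begin{equation}
\mathcal R=rX\left[(e-\varpi)^2-(V-\varpi)^2\right]=rX(e-\varpi)^2-r\Delta\left(\mu^2\Lambda^2+\frac{\Lambda^4}{X}\right).
\end{equation}
Near $r_0$ it is a positive multiple of $e-V$. Thus $\mathcal R=\mathcal R'=\mathcal R''=0$ at $r_0$, and we must show that $\mathcal R'''(r_0)<0$.

We expand in $b$ and use $r^2\Delta-4a^2=(r-2)rX$. Up to a cubic polynomial in $r$, the function $-\mathcal R$ equals
\begin{equation}
(2b\mu^2+6b^2)\,r\Delta X+(b^2\mu^2+4b^3)\,r\Delta X^2+b^2(2e\,rX-4a)\,\omega+b^4\,rX(\Delta X^2-\omega^2).
\end{equation}
Four derivatives remove the cubic and leave
\begin{equation}
-\frac{\mathcal R''''}{24}=(2b\mu^2+6b^2)\,d_1+(b^2\mu^2+4b^3)\,d_2+b^2d_3+b^4d_4 .
\end{equation}
For all $r\ge1$, the coefficients satisfy
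\begin{align}
d_1&=5r-2\ge3r,\\
d_2&=35r^3-30r^2+15a^2r+4a^6/r^5>0,\\
d_3&=4ae\,(3-2a^4/r^5)+8a^4/r^5>-12,\\
d_4&=126r^5-140r^4+140a^2r^3-30a^2(8-a^2)r+12a^4-8a^6(2-a^2)/r^5\ge-270r .
\end{align}
The last bound uses $126r^5-140r^4\ge-14r$. Since $b<1/12$, we obtain $-\mathcal R''''/24>b^2(18r-12-2r)>0$. So $\mathcal R'''$ decreases strictly on $[1,\infty)$.

If $\mathcal R'''(r_0)\ge0$, then $\mathcal R'''>0$ on $[r_+,r_0)$, and Taylor's theorem gives $\mathcal R(r_+)<0$. This is impossible, because at the horizon $\mathcal R=rX(e-\varpi)^2\ge0$. Hence $V'''(r_0)>0$.

\subsection{Re-entrant orbits}

By Sec.~\ref{sec:ac}, $a<-a_c$ and $r_0<5/3$. We use $\rho$ as the independent variable and denote $d/d\rho$ by a dot. Set
\begin{equation}
\tau=\dot r=\frac{\rho}{\sqrt{\rho^2+1-a^2}},\qquad \sigma=-s,\qquad g=\frac{1+v^2}{2v}\ge1,\qquad \Pi=\rho X' .
\end{equation}
Equation~\eqref{Vp} becomes
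\begin{equation}
V'=\frac{\rho'}{R^2v}\,(1-\Phi),\qquad \Phi=\tau\cdot\frac{\sigma v}{X}\cdot\left(|W|-g\Pi\right).
\end{equation}
At $r_0$ we have $\Phi=1$ and $\dot\Phi=0$, and we must show that $d^2\ln\Phi/d\rho^2<0$. All three factors of $\Phi$ are positive there. Since $\tau\le1$ and $|Q|<2$, we also have $\sigma v>1/2$, so $\sigma>1/2$ and $v>1/2$. We treat the factors in turn, at $r_0$.

(i) The function $\tau$ is nondecreasing and concave in $\rho$. Hence $\dot\tau\ge0$, and $\ln\tau$ is concave.

(ii) At fixed $\mu$, both $\sigma$ and $v$ are functions of $\lambda=\ln X$, with
\begin{equation}
\frac{d\sigma}{d\lambda}=\frac{1-\sigma^2}{2}>0,\qquad \frac{dv}{d\lambda}=\frac{\sigma v(1-v^2)}{2}\ge0 .
\end{equation}
For $h=\ln(\sigma v/X)$ this gives
\begin{equation}
h_\lambda=\frac1{2\sigma}-1-\frac{\sigma v^2}{2}<0,\qquad h_{\lambda\lambda}<0 .
\end{equation}
Since $r<2$ and $a^2>4/5$,
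\begin{equation}
XX''-X'^2=-2r^2+2a^2+\frac{16a^2}{r}+\frac{4a^4}{r^3}+\frac{4a^4}{r^4}>0 .
\label{logconvex}
\end{equation}
Thus $\ddot\lambda=\tau^2\lambda''+\dot\tau\lambda'>0$, and $\ddot h=h_{\lambda\lambda}\dot\lambda^2+h_\lambda\ddot\lambda<0$.

(iii) It remains to show that $\Psi=g\Pi-|W|$ has $\ddot\Psi\ge0$. We have
\begin{equation}
\ddot\Pi=2\tau X''+\rho\tau^2X'''+\rho\dot\tau X'',\qquad \frac{d^2|W|}{d\rho^2}\le\frac{12|a|^3\tau^2}{r^4}.
\end{equation}
Using $\tau(\rho+|a|)\le r$,
\begin{equation}
\ddot\Pi-\frac{12|a|^3\tau^2}{r^4}=\tau\left[4+\frac{8a^2}{r^3}-\frac{12a^2\tau(\rho+|a|)}{r^4}\right]+\rho\dot\tau X''\ge\frac{2\tau X'}{r}+\rho\dot\tau X'' .
\end{equation}
In particular $\ddot\Pi>0$, so $g\ddot\Pi\ge\ddot\Pi$. Next,
\begin{equation}
\frac{dg}{dX}=-\frac\varepsilon X,\qquad 0\le\varepsilon=\frac{\sigma(1-v^2)^2}{4v}\le\frac9{32},
\end{equation}
where the upper bound uses $v>1/2$. The ratio $\varepsilon/X=\exp(h)\,(1-v^2)^2/(4v^2)$ is nonincreasing in $X$, so $d^2g/dX^2\ge0$. Hence $\dot g=-\varepsilon\tau X'/X$ and $\ddot g\ge-\varepsilon(\tau^2X''+\dot\tau X')/X$. Collecting these estimates,
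\begin{equation}
\ddot\Psi\ge\tau X'\left[\frac2r-\varepsilon\,\frac{2X'+3\rho\tau X''}{X}\right]+\rho\dot\tau\left[X''-\varepsilon\,\frac{X'^2}{X}\right].
\end{equation}
By Eq.~\eqref{bounds} and $\rho<r/2$, the first bracket is at least $(2-7\varepsilon)/r>0$. The second is positive by Eq.~\eqref{logconvex}.

The logarithms of all three factors thus have nonpositive second derivatives, and that of the second factor is strictly negative. Hence $V'''(r_0)>0$, which completes the proof of Eq.~\eqref{key}.

\section{\label{app:freq}Derivation of the epicyclic frequencies}

Write $\varrho=NR=\rho\sin\theta$. At any point off the axis, and for any first-order derivative $\delta$ in the $(r,\theta)$ plane, Eq.~\eqref{V} gives
\begin{equation}
\frac{R^2v}{\varrho}\,\delta V=\delta\ln\varrho-(1+v^2)\,\delta\ln R+\frac{vR^2}{\varrho}\,\delta\varpi .
\label{dV}
\end{equation}
On the equator, therefore,
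\begin{equation}
\Theta_\theta=-1-(1+v^2)\,\partial_\theta^2\ln R+\frac{vR^2}{\rho}\,\partial_\theta^2\varpi .
\end{equation}
Expanding Eqs.~\eqref{XY} and~\eqref{varpi} to second order in $\cos\theta$, we find
\begin{equation}
\partial_\theta^2X=-2Z,\qquad \partial_\theta Y=-W,\qquad \partial_\theta^2\varpi=\frac{\Delta}{X^2}\left[(1-b^2X^2)W'+2b^2XX'W\right].
\end{equation}
With $bX/\Lambda=(1-s)/2$, these give
\begin{equation}
\partial_\theta^2\ln R=-\frac{sZ}{X}-\frac{(1-s)^2}{4}Q^2,\qquad \frac{R^2}{\rho}\,\partial_\theta^2\varpi=\frac{s\rho W'}{X}+\frac{(1-s)^2}{2}PQ,
\end{equation}
and Eq.~\eqref{Tth} follows.

For the radial frequency we use $\rho\rho''=1-\rho'^2$, $\rho s'=-(1-s^2)P/2$ and, at fixed $\mu$, $\rho v'=-sv(1-v^2)P/2$. With $J=\rho\,[\frac12(1+v^2)P'+vQ']$, we obtain
\begin{equation}
\Theta_r=1-\rho'^2-sJ+\tfrac12(1-s^2)Pk+\tfrac12s^2v(1-v^2)P\,(vP+Q).
\end{equation}
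The equatorial functions obey $\rho W'/X=\rho Q'+PQ$ and $2Z/X=\rho'P+\rho P'+Q^2$. The second identity is the Ernst equation of the Kerr seed, and it can be checked by substitution. Setting $\tilde k=\frac12(1+v^2)Q+vP$, we can rewrite Eq.~\eqref{Tth} as
\begin{equation}
\Theta_\theta=-1+sJ+\tfrac12s(1+v^2)\rho'P+\tfrac12(1+s^2)Q\tilde k .
\end{equation}
Adding the two expressions and using $\rho'=sk$ gives
\begin{equation}
\Theta_r+\Theta_\theta=\tfrac12(1-s^2)(Pk+Q\tilde k)+\tfrac12s^2(1-v^2)(vP+Q)^2,
\end{equation}
which is Eq.~\eqref{sum}.

\section{\label{app:off}Circular orbits off the equatorial plane}

The dragging function $\varpi$ grows linearly along the axis, which is why the ergoregion of the MKBH extends to infinity~\cite{GMP}. A similar gradient displaces the photon orbits of BHs in swirling universes~\cite{Moreira}. Here we show that it supports timelike circular geodesics for every $a<0$ and $b>0$.

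A circular geodesic is a point $(r,\theta)$, with a speed $v$, at which the right side of Eq.~\eqref{dV} vanishes for two independent derivatives. We choose
\begin{equation}
\delta_1=\tan\theta\,\partial_\theta,\qquad \delta_2=\partial_r-\frac{\rho'}{\rho}\,\delta_1,
\end{equation}
so that $\delta_1\ln\varrho=1$ and $\delta_2\varrho=0$. Let $x=1/r$ and $y=\sin^2\theta$, with $\theta<\pi/2$. By Eqs.~\eqref{XY} and~\eqref{varpi}, the following functions are analytic near $x=y=0$:
\begin{equation}
X/\varrho^2=1+2x+O(x^2),\qquad Y=4a+O(y^2),\qquad x\varpi=16ab^2+O(x)+O(y).
\end{equation}
Now set $\sin\theta=x^2\xi$ and $v=x\nu$. Then
\begin{gather}
\delta_1\ln R=1-\frac{2b\xi^2}{|\Lambda_0|^2}\,x^2+O(x^3),\qquad \delta_2\ln R=-x^2+O(x^3),\nonumber\\
\frac{vR^2}{\varrho}=\frac{\nu\xi}{|\Lambda_0|^2}\,x^2+O(x^3),\qquad \delta_1\varpi=O(x^3),\qquad \delta_2\varpi=16ab^2+O(x).
\end{gather}
After division by $x^2$, the two conditions are analytic in $(x,\xi,\nu)$ and read
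\begin{equation}
\frac{2b\xi^2}{|\Lambda_0|^2}-\nu^2+O(x)=0,\qquad 1+\frac{16ab^2}{|\Lambda_0|^2}\,\nu\xi+O(x)=0 .
\end{equation}
For $a<0$ they have a solution with $\xi,\nu>0$ at $x=0$. The Jacobian with respect to $(\xi,\nu)$ there is $64ab^2\nu^2/|\Lambda_0|^2\neq0$. By the implicit function theorem, a solution exists for every sufficiently large $r$. It has $0<v<1$, so it is a timelike circular geodesic.

\end{document}
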